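\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Kawamata--Miyaoka-type inequality without classification]
{The optimal Kawamata--Miyaoka-type inequality for terminal $\bQ$-Fano
threefolds: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

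\begin{document}

\begin{abstract}
We give a short proof that every terminal $\bQ$-Fano threefold $X$ satisfies
\[
c_1(X)^3\leq \tfrac{121}{41}\,c_2(X)c_1(X),
\]
with equality exactly for $\bP(1,2,3,5)$. The proof uses no computer search, no
list of numerical types and no Sarkisov link, either directly or through the
results it quotes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{terminal Fano threefold} we mean a complex projective threefold $X$
with terminal singularities and $-K_X$ ample. It is \emph{$\bQ$-Fano} if it is
also $\bQ$-factorial of Picard number one. Its \emph{Fano index} is
\[
q\bQ(X)\coloneqq\max\{q\mid -K_X\sim_{\bQ}qA,\ A\in\Cl(X)\}.
\]
Kawamata \cite{Kaw92} proved that terminal $\bQ$-Fano threefolds are bounded by
combining Reid's Riemann--Roch formula with an upper bound for the ratio
\[
b_X\coloneqq\frac{c_1(X)^3}{c_2(X)c_1(X)}.
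\]
The best possible bound was found by H.~Liu and J.~Liu for $q\bQ(X)\geq3$, and
H.~Liu later removed the condition on the index. The purpose of this paper is to
give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.2]{LL25b}, \cite[Corollary 4.4]{Liu26}}]
\label{t.main}
Every terminal $\bQ$-Fano threefold $X$ satisfies
\[
c_1(X)^3\leq\frac{121}{41}\,c_2(X)c_1(X),
\]
with equality if and only if $X\cong\bP(1,2,3,5)$. In particular,
$c_1(X)^3<3c_2(X)c_1(X)$.
\end{thm}

Write $q=q\bQ(X)$. The proof in \cite{LL25b} begins with a computer search over
baskets, which leaves four numerical types. One is excluded by a foliation
argument, and a second by a long analysis of Sarkisov links. The third, with
$q=5$ and $b_X=3$, had been excluded in \cite[Section 7.5]{Pro13}. The fourth had
been identified with $\bP(1,2,3,5)$ in \cite[Theorem 1.4]{Pro10}. These two
results of Prokhorov also rest on Sarkisov links.

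The closest earlier work is \cite{Liu26}. There H.~Liu replaces the tangent sheaf
by its canonical extension $\sE$, a sheaf of rank four. He obtains $b_X\leq8/3$
for $q\leq2$ and $b_X\leq4q^2/(q^2+2q-2)$ for $q\geq3$ (see
\cite[Theorem 4.3]{Liu26}, as recalled in \cite{Khr26}). This disposes of the
first two types at once. For $q\geq5$, however, the bound exceeds $3$. So it does
not by itself replace the search, or either of the two results of Prokhorov.

We also work with $\sE$, and we show that the whole theorem can be read off from
its Harder--Narasimhan slopes $\mu_1\geq\dots\geq\mu_4$, normalised to have sum
$q$. Bogomolov's inequality gives $b_X\leq q^2/\sum_{i<j}\mu_i\mu_j$, and it is
known that $\mu_1<q/2$. The new ingredient is a lower bound for $\mu_3+\mu_4$. A
destabilising subsheaf of rank two defines a pencil of surfaces. If $\mu_3+\mu_4$
is small, a quasi-\'etale cover removes the multiple members of this pencil, and
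the resulting pencil is too small to be compatible with Riemann--Roch. For
$q\leq12$ this proves the inequality directly, and the constant appears as
\[
\frac{121}{41}=\frac{(5+3+2+1)^2}{5\cdot3+5\cdot2+5\cdot1+3\cdot2+3\cdot1+2\cdot1}.
\]
When equality holds, $\sE$ splits, and the components of $\sO_X\to\sE$ are the
coordinates of $\bP(1,2,3,5)$ (Section~\ref{s.small}). The range $q\geq13$ takes
one more page of arithmetic (Section~\ref{s.large}). A reader who accepts the
known list of numerical types in that range \cite{Suz04,Pro10} may skip it.

Several ideas are borrowed. The canonical extension goes back to Tian
\cite{Tia92}, and to \cite{GKP22} for singular varieties. Its use for this
problem, Lemma~\ref{l.positive} and the resulting bounds for $q\leq4$ are due to
\cite{Liu26}. Lemma~\ref{l.foliation} adapts the study of reducible and multiple
fibres in \cite[Section 3]{LPT13} and \cite[Section 5]{AD14}. Formula
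\eqref{e.u} is the terminal case of a formula of Jiang and Liu \cite{JL25}, who
also compare Riemann--Roch with the leaves of a rank two foliation. Estimates like
those of Section~\ref{ss.19} occur in \cite{Suz04} and
\cite[Proposition 2.4]{CJ16}.

\section{Preliminaries}

The ground field is $\bC$, and the terminology is that of \cite{KM98}. Terminal
threefold singularities are isolated. A \emph{quasi-\'etale cover} is a finite
surjective morphism of normal varieties that is \'etale in codimension one, hence
\'etale over the smooth locus. A quasi-\'etale cover of a terminal Fano threefold
is again a terminal Fano threefold \cite[Proposition 5.20]{KM98}, and both $c_1^3$
and $c_2c_1$ are multiplied by its degree.

\subsection{Orbifold Riemann--Roch formula}

Let $Y$ be a terminal Fano threefold and let $D$ be a $\bQ$-Cartier Weil divisor
on $Y$. At a point $P$ of index $r_P$, the local fundamental group is cyclic of
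order $r_P$, and $D\sim iK_Y$ near $P$ for some $i\geq0$ (see
\cite[Section 5]{Kaw88}). The basket of $P$ consists of points $Q$ of type
$\frac1r(1,-1,a)$ with $r\mid r_P$ and $\gcd(a,r)=1$. If $r_P>1$, at least one of
them has $r=r_P$. Let $\cR_Y$ be the collection of the indices $r$ of all basket
points of $Y$, and put $w(r)\coloneqq r-1/r$. By \cite[Sections 6 and 10]{Rei87},
\begin{gather}
c_2(Y)c_1(Y)=24-\sum_{r\in\cR_Y}w(r),\label{e.24}\\
\chi(D)=1+\frac{D(D-K_Y)(2D-K_Y)+c_2(Y)D}{12}
+\sum_Q\Bigl(-\frac{i\,w(r)}{12}
+\sum_{k=0}^{i-1}\frac{\overline{ka}\,(r-\overline{ka})}{2r}\Bigr),\label{e.RR}
\end{gather}
where the bar denotes the residue in $\{0,\dots,r-1\}$.

For each $Q$ put $j\coloneqq\overline{ia}$. Let $\cR(D)\subset\cR_Y$ be the
collection of the indices of those $Q$ with $j\neq0$, and set
\[
u\coloneqq c_1(Y)D^2,\qquad \ell\coloneqq\lcm\cR(D),\qquad
\tau\coloneqq24-\sum_{r\in\cR(D)}w(r)\ \geq\ c_2(Y)c_1(Y).
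\]

\begin{lem}\label{l.RR}
Assume that $-K_Y\equiv\lambda D$ with $\lambda>1$. Then $\ell D^3$ and
$\ell c_2(Y)D$ are integers, $\ell u\geq\lambda$, and
\begin{equation}\label{e.u}
u=2h^0(D)-4+\sum_Q\frac{j(r-j)}{r}.
\end{equation}
\end{lem}

\begin{proof}
The divisor $\ell D$ is Cartier, so it is linearly equivalent to a difference of
two smooth surfaces contained in the smooth locus. This gives the integrality,
and hence $\ell u=\lambda\cdot\ell D^3\geq\lambda$. By \eqref{e.24} and
\eqref{e.RR},
\[
\chi(D)-\chi(D+K_Y)=\frac u2+2-\sum_Q\frac{j(r-j)}{2r}.
\]
By Kawamata--Viehweg vanishing, the left side is $h^0(D)-h^0(D+K_Y)=h^0(D)$.
\end{proof}

\begin{lem}\label{l.pencil}
Assume that $c_1(Y)^3\leq b\,c_2(Y)c_1(Y)$ with $b>0$, that $h^0(D)\geq2$, and
that $-K_Y\equiv\lambda D$. If $b\leq4$, then $\lambda<17/2$. If $b\leq3$, then
$\lambda<15/2$.
\end{lem}

\begin{proof}
Suppose that $\lambda\geq15/2$. We claim that $\tau<18u$. By \eqref{e.u}, we have
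$u\geq\sum_{r\in\cR(D)}(1-1/r)$.
\begin{itemize}
\item If $\cR(D)$ contains two different numbers, then $u\geq7/6$ and
$\tau\leq119/6$.
\item If $\cR(D)$ contains a number $r\geq9$, then $u\geq8/9$ and
$\tau\leq136/9$.
\item Otherwise $\ell\leq8$ and every member of $\cR(D)$ equals $\ell$. Then
$\ell u\geq15/2$ and $\ell\tau\leq\ell(24-\ell)+1\leq129$.
\end{itemize}
The claim follows. Since $\lambda^2u=c_1(Y)^3\leq b\tau$, we get
$\lambda^2<18b$. It remains to note that $72<(17/2)^2$ and $54<(15/2)^2$.
\end{proof}

\subsection{Subsheaves of the tangent sheaf}

From now on, $X$ is a terminal $\bQ$-Fano threefold and $q\coloneqq q\bQ(X)$.
Numerically trivial Weil divisors on $X$ are torsion in $\Cl(X)$, and $\Cl(X)$
modulo torsion is generated by a divisor $A$ with $-K_X\equiv qA$ (see
\cite[Proposition 2.1.2]{IP99}). The \emph{degree} of a Weil divisor $D$ is the
integer $\deg D$ with $D\equiv(\deg D)A$. The degree of a sheaf is that of its
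first Chern class, and slopes are taken with respect to this degree. We put
\[
e\coloneqq\min\{\deg D\mid D\text{ effective},\ D\neq0\}\geq1,
\qquad \gamma\coloneqq\frac{c_2(X)A}{A^3}.
\]
Thus $b_X=q^2/\gamma$. We shall use three general facts, which hold in every
dimension at least two.

\begin{thm}\label{t.known}
\leavevmode
\begin{enumerate}
\item Every non-zero torsion-free quotient of $\sT_X$ has positive degree
\cite[Proposition 3.6]{LL25a}.
\item Every rank one subsheaf of $\sT_X$ has degree less than $q/2$
\cite[Proposition 3.8]{LL25a}.
\item If a saturated subsheaf $\sF\subset\sT_X$ is closed under the Lie bracket
and $\mu_{\min}(\sF)>0$, then its leaves are algebraic
\textup{(}\cite{BM16}, or \cite[Theorem 1.1]{CP19} applied on a
resolution\textup{)}.
\end{enumerate}
\end{thm}

\section{Canonical extension}

This section bounds $\gamma$ from below in terms of the slopes of the canonical
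extension. We first treat rank two subsheaves of $\sT_X$.

\subsection{Foliations of rank two}

\begin{lem}\label{l.foliation}
Let $\sF\subset\sT_X$ be a saturated subsheaf of rank two with
$\mu_{\min}(\sF)>0$ and $\deg\sF>q/2$. Put $n\coloneqq q-\deg\sF$. Then $n>0$,
and one of the following holds:
\begin{enumerate}
\item $n\geq2e+1$;
\item some quasi-\'etale cover $Y$ of $X$ carries a $\bQ$-Cartier Weil divisor
$D$ with $h^0(D)\geq2$ and $-K_Y\equiv(2q/n)D$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem~\ref{t.known}(1) gives $n>0$. The $\sO_X$-linear map
$\wedge^2\sF\to\sT_X/\sF$ induced by the Lie bracket vanishes because
$\deg\sF>n$. By Theorem~\ref{t.known}(3), $\sF$ is tangent to the fibres of a
rational map $\varphi$ from $X$ to a curve, with irreducible general fibre. The
curve is $\bP^1$, since $X$ has rational singularities and $H^1(X,\sO_X)=0$. We
regard $\varphi$ as a rational function, so that $\bC(\varphi)$ is the field of
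rational functions killed by $\sF$. Let $M_t$, $t\in\bP^1$, be the members of the
corresponding pencil.

\emph{Every $M_t$ has irreducible support.} Let $D_t$ be a component of $M_t$ and
let $s\neq t$. There are positive integers $\alpha,\beta$ and a rational function
$f$ with divisor $\alpha D_t-\beta M_s$. Let $\xi$ be a local section of $\sF$.
At the generic point of a component $\{z=0\}$ of any member of the pencil, some
element of $\bC(\varphi)$ has the form $hz^m$ with $h$ a unit and $m>0$. Hence
$m\,\xi(z)/z=-\xi(h)/h$ is regular there. It follows that $\xi\mapsto\xi(f)/f$ is
a homomorphism $\sF\to\sO_X$. It vanishes because $\mu_{\min}(\sF)>0$. Thus
$f\in\bC(\varphi)$, so the divisor of $f$ is a combination of whole members of
the pencil. Therefore $M_t=m_tD_t$ for some integer $m_t\geq1$.

In codimension one, $d\varphi$ identifies $\sT_X/\sF$ with
$\sO_X\bigl(2M_\infty-\sum_t(m_t-1)D_t\bigr)$. Hence
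\begin{equation}\label{e.n}
nA\equiv\delta M_\infty,\qquad\text{where}\quad
\delta\coloneqq2-\sum_t\Bigl(1-\frac1{m_t}\Bigr).
\end{equation}
As $\delta>0$, either at most two of the $m_t$ exceed $1$, or those that do form
one of the triples $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. In the first case
we may assume that $m_t=1$ for $t\neq0,\infty$, and then
$n=\deg D_0+\deg D_\infty$. If $m_0\neq m_\infty$, these two degrees differ and
(1) holds.

In all remaining cases there is a finite group $\Gamma\subset\mathrm{PGL}_2(\bC)$,
possibly trivial, whose quotient map $\bP^1\to\bP^1$ has ramification index $m_t$
over every $t$. Let $\pi\colon Y\to X$ be the normalisation of $X$ in the field
obtained from $\bC(X)$ by this base change. It is quasi-\'etale by Abhyankar's
lemma. Let $D$ be a member of the induced pencil on $Y$. Then $h^0(D)\geq2$ and
$|\Gamma|D\sim\pi^*M_\infty$, so $D$ is $\bQ$-Cartier. The Hurwitz formula reads
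$|\Gamma|\delta=2$. By \eqref{e.n} we get $2D\equiv n\pi^*A$, which is (2).
\end{proof}

\subsection{Slopes}

Let $(g_{\alpha\beta})$ be transition functions of an ample line bundle on $X$.
Gluing local copies of $\sO_X\oplus\sT_X$ by the cocycle
$(d\log g_{\alpha\beta})$ gives a reflexive sheaf $\sE$ and a locally split exact
sequence
\begin{equation}\label{e.ext}
0\longrightarrow\sO_X\longrightarrow\sE\longrightarrow\sT_X\longrightarrow0.
\end{equation}
This is the \emph{canonical extension}. It does not split, because the cocycle
has non-zero class in $H^1(C,\Omega^1_C)$ for any smooth projective curve $C$ in
the smooth locus of $X$.

Let $\mu=(\mu_1\geq\mu_2\geq\mu_3\geq\mu_4)$ list the slopes of the
Harder--Narasimhan factors of $\sE$, each repeated according to its rank. Then
$\sum\mu_i=q$. We call $k\in\{1,2,3\}$ a \emph{jump} if $\mu_k>\mu_{k+1}$. In
that case the filtration has a term $\sE_k$ of rank $k$, and
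$\deg\sE_k=\mu_1+\dots+\mu_k$ is an integer greater than $kq/4$.

\begin{lem}[\textit{cf.} \cite{Liu26}]\label{l.positive}
We have $0<\mu_i<q/2$ for all $i$.
\end{lem}

\begin{proof}
Let $\sG$ be the last Harder--Narasimhan factor, and let $\sL\subset\sG$ be the
saturation of the image of $\sO_X$. Then $\deg\sL\geq0$, and $\sG/\sL$ is a
torsion-free quotient of $\sT_X$. By Theorem~\ref{t.known}(1), $\deg\sG>0$ unless
$\sG=\sL$ has degree zero. In that case $\sO_X\to\sG^{**}$ would be an
isomorphism and \eqref{e.ext} would split. So $\mu_4>0$. This implies
$\mu_1<q/2$ if $\mu_1=\mu_2$. Otherwise $\sE_1$ has positive degree, so it embeds
in $\sT_X$ and Theorem~\ref{t.known}(2) applies.
\end{proof}

For $v\in\bQ^4$ put $\sigma(v)\coloneqq\sum_{i<j}v_iv_j$. We call $v$
\emph{admissible} if $\sum v_i=q$ and
\[
\mu_1+\dots+\mu_k\leq v_1+\dots+v_k\qquad\text{for every jump }k.
\]

\begin{lem}\label{l.BG}
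We have $\gamma>q^2/4$, so $0<b_X<4$. If $v$ is admissible, then
$\gamma\geq\sigma(v)$. If moreover $\gamma=\sigma(v)$, then $\mu=v$ and every
Harder--Narasimhan factor of rank one is invertible outside a finite set.
\end{lem}

\begin{proof}
Let $S$ be a general, sufficiently ample surface in $X$. The Harder--Narasimhan
factors restrict to semistable torsion-free sheaves $\sG$ on $S$, and Bogomolov's
inequality gives $c_1(\sG)^2-2c_2(\sG)\leq c_1(\sG)^2/\rk\sG$
\cite[Theorems 7.1.1 and 3.4.1]{HL10}. The left side is additive in exact
sequences. Summing over the factors, we obtain
\[
q^2-2\gamma\leq\sum\mu_i^2,\qquad\text{that is,}\qquad\gamma\geq\sigma(\mu).
\]
Lemma~\ref{l.positive} gives $\sum\mu_i^2<q^2/2$, so $\gamma>q^2/4$. If
$\gamma=\sigma(\mu)$, each factor of rank one has $c_2=0$ on $S$. It is then
invertible along the ample divisor $S$, hence outside a finite set. Finally,
summation by parts gives
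\[
\sigma(\mu)-\sigma(v)=\frac12\sum_{i=1}^4(v_i-\mu_i)^2
+\sum_{k=1}^3(\mu_k-\mu_{k+1})\sum_{i\leq k}(v_i-\mu_i)
\]
for admissible $v$. This is non-negative, and it vanishes only if $v=\mu$.
\end{proof}

The next proposition supplies admissible vectors.

\begin{prop}\label{p.jumps}
\leavevmode
\begin{enumerate}
\item If $1$ is a jump, then $\mu_1\leq\lfloor(q-1)/2\rfloor$.
\item If $2$ is a jump, then the positive integer $\mu_3+\mu_4$ is either at
least $2e+1$ or greater than $4q/17$. If $b_X\leq3$, one can replace $4q/17$ by
$4q/15$.
\item If $3$ is a jump, then the positive integer $\mu_4$ is either at least $e$
or greater than $4q/17$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{l.positive}. Since $b_X<4$,
Lemma~\ref{l.pencil} shows that the second alternative of
Lemma~\ref{l.foliation} implies $n>4q/17$. If $b_X\leq3$, it implies $n>4q/15$.

Let $2$ be a jump. If $\sE_2\cap\sO_X\neq0$, then $\sO_X\subset\sE_2$ because
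$\sE_2$ is saturated. Then $\sE_2/\sO_X$ is a rank one subsheaf of $\sT_X$ of
degree greater than $q/2$, contrary to Theorem~\ref{t.known}(2). So $\sE_2$
embeds in $\sT_X$. Its saturation $\sF$ satisfies $\mu_{\min}(\sF)\geq\mu_2>0$
and $\deg\sF\geq\mu_1+\mu_2>q/2$. Lemma~\ref{l.foliation} applies with
$n\leq\mu_3+\mu_4$, which proves (2).

Let $3$ be a jump. If $\sO_X\to\sE/\sE_3$ is non-zero, it defines an effective
divisor of degree $\mu_4>0$, so $\mu_4\geq e$. Otherwise $\sF=\sE_3/\sO_X$ is
saturated in $\sT_X$, with $\mu_{\min}(\sF)\geq\mu_3>0$ and $\deg\sF>3q/4$. Then
Lemma~\ref{l.foliation} applies with $n=\mu_4$.
\end{proof}

\section{Case \texorpdfstring{$q\bQ(X)\leq12$}{qQ(X) at most 12}}\label{s.small}

\begin{thm}\label{t.small}
If $q\leq12$, then $b_X\leq121/41$, with equality if and only if
$X\cong\bP(1,2,3,5)$.
\end{thm}

\subsection{The inequality}

At a jump $k$, the integer $\deg\sE_k$ lies strictly between $kq/4$ and $q$, and
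it is less than $q/2$ if $k=1$. So for $q\leq2$ there is no jump, and
Lemma~\ref{l.BG} gives $b_X\leq8/3$. For the same reason, $3$ is not a jump when
$q\leq4$.

If $2$ is a jump, Proposition~\ref{p.jumps} shows that $\mu_3+\mu_4$ is at least
$1$ in all cases, at least $2$ for $q\geq5$, and at least $3$ for $q\geq9$. If
$3$ is a jump, then $\mu_4\geq1$. Together with Proposition~\ref{p.jumps}(1),
this shows that the following vectors are admissible.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c||c|c|c|c|}
\hline
q&v&\sigma(v)&q^2/\sigma(v)\approx&q&v&\sigma(v)&q^2/\sigma(v)\approx\\
\hline
3&(1,1,\frac12,\frac12)&13/4&2.769&8&(3,3,1,1)&22&2.909\\
4&(\frac32,\frac32,\frac12,\frac12)&11/2&2.909&9&(4,2,2,1)&28&2.893\\
5&(2,1,1,1)&9&2.778&10&(4,3,2,1)&35&2.857\\
6&(2,2,1,1)&13&2.769&11&(5,3,2,1)&41&\mathbf{2.951}\\
7&(3,2,1,1)&17&2.882&12&(5,4,2,1)&49&2.939\\
\hline
\end{array}
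\]
By Lemma~\ref{l.BG}, we have $b_X\leq q^2/\sigma(v)\leq121/41$, and the last
inequality is strict unless $q=11$.

\subsection{The case of equality}

The threefold $\bP(1,2,3,5)$ is terminal, with $c_1^3=1331/30$ and
$c_2c_1=451/30$, so it attains equality.

Conversely, assume that $b_X=121/41$. Then $q=11$ and $\gamma=41$. By
Lemma~\ref{l.BG}, we have $\mu=(5,3,2,1)$, and the four Harder--Narasimhan
factors are invertible on a smooth open set $U$ with finite complement.

For any Weil divisor $D$, the sheaf $\sO_X(D)$ is Cohen--Macaulay
\cite[Corollary 5.25]{KM98}, so $H^1(U,\sO_X(D))=H^1(X,\sO_X(D))$. This group is
zero: use Kawamata--Viehweg vanishing if $\deg D\geq0$, and combine it with Serre
duality if $\deg D<0$. Hence the filtration splits on $U$. By reflexivity,
\[
\sE\cong\sO_X(D_1)\oplus\sO_X(D_2)\oplus\sO_X(D_3)\oplus\sO_X(D_5),
\qquad\deg D_a=a.
\]
Let $x_a\in H^0(X,\sO_X(D_a))$ be the components of $\sO_X\to\sE$. Since
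\eqref{e.ext} is locally split, near any point $P$ there are sections $g_a$ of
$\sO_X(-D_a)$ with $\sum g_ax_a=1$. Some $g_ax_a$ is a unit at $P$, and then the
divisor of $x_a$ misses $P$. Three ample divisors on $X$ always meet, so all four
$x_a$ are non-zero. We may therefore take the $D_a$ to be effective with no common
point.

The classes $D_a-aD_1$ generate a finite subgroup of $\Cl(X)$, say of order $k$.
Let $\pi\colon Y\to X$ be the associated abelian quasi-\'etale cover of degree
$k$, and put $B\coloneqq\pi^*D_1$. The divisors $\pi^*D_a\sim aB$ have no common
point, so they define a morphism $\psi\colon Y\to\bP(1,2,3,5)$ with
$\psi^*\sO(30)\cong\sO_Y(30B)$. It is finite because $B$ is ample. As
$c_2(Y)c_1(Y)=q\gamma B^3=451B^3$, formula \eqref{e.24} gives
\[
\deg\psi=30B^3\leq\frac{30\cdot24}{451}<2.
\]
Thus $\psi$ is an isomorphism.

It remains to see that $k=1$. The three singular points of $Y$ have distinct
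indices $2$, $3$, $5$, so the Galois group fixes each of them. Their images in
$X$ have local fundamental groups of orders $2k$, $3k$, $5k$, and these numbers
therefore belong to $\cR_X$. By \eqref{e.24},
\[
\frac{451}{30k}=c_2(X)c_1(X)\leq24-10k+\frac{31}{30k}.
\]
This says that $(k-1)(5k-7)\leq0$. So $k=1$, and Theorem~\ref{t.small} is
proved.\qed

\section{Case \texorpdfstring{$q\bQ(X)\geq13$}{qQ(X) at least 13}}\label{s.large}

Together with Theorem~\ref{t.small}, the following statement gives
Theorem~\ref{t.main}.

\begin{thm}\label{t.large}
If $q\geq13$, then $b_X<121/41$.
\end{thm}

Put $a\coloneqq\lfloor(q-1)/2\rfloor$. As in Section~\ref{s.small}, the vector
$(a,q-3-a,2,1)$ is admissible. So $\gamma\geq a(q-3-a)+3q-7$, and the right side
increases with $q$. In particular,
\begin{equation}\label{e.gamma}
\gamma\geq56\quad\text{if }q\geq13,\qquad\gamma\geq113\quad\text{if }q\geq19.
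\end{equation}
There are three cases.

\subsection{The case \texorpdfstring{$q\leq18$ and $e\geq2$}{q at most 18 and e at least 2}}

By Proposition~\ref{p.jumps}, we have $\mu_4\geq2$ if $3$ is a jump. If $2$ is a
jump, then $\mu_3+\mu_4\geq4$, and $\mu_3+\mu_4\geq5$ for $q\geq17$. So the
following vectors are admissible.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c||c|c|c|c|}
\hline
q&v&\sigma(v)&q^2/\sigma(v)\approx&q&v&\sigma(v)&q^2/\sigma(v)\approx\\
\hline
13&(6,3,2,2)&58&2.914&16&(7,5,2,2)&87&2.943\\
14&(6,4,2,2)&68&2.882&17&(8,4,3,2)&98&2.949\\
15&(7,4,2,2)&76&2.961&18&(8,5,3,2)&111&2.919\\
\hline
\end{array}
\]
This proves the claim for $q\neq15$. For $q=15$ it gives $b_X<3$, so the stronger
form of Proposition~\ref{p.jumps}(2) applies. Then $(7,3,3,2)$ is admissible and
$b_X\leq225/77<121/41$.

\subsection{The case \texorpdfstring{$e=1$}{e=1}}

Choose $A$ effective. Then $h^0(A)=1$ by Lemma~\ref{l.pencil}. We apply
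Lemma~\ref{l.RR} to $D=A$. Since $c_2(X)c_1(X)=\gamma u$, we obtain from
\eqref{e.gamma} that
\begin{equation}\label{e.e1}
u=\sum_Q\frac{j(r-j)}r-2,\qquad\ell u\geq q\geq13,\qquad
56u\leq c_2(X)c_1(X)\leq\tau.
\end{equation}
In particular, $\ell\tau\geq728$.

Take a minimal subcollection of $\cR(A)$ with least common multiple $\ell$.
Suppose that it has at most two members $r_1,r_2$, where missing members are set
equal to $1$. The inequality of arithmetic and geometric means then gives
$\ell\tau\leq r_1r_2(26-r_1-r_2)\leq(26/3)^3<728$, which is false. So $\cR(A)$
contains three numbers $r_1<r_2<r_3$, none of which divides the least common
multiple of the other two.

We have $r_1\geq2$, $r_2\geq3$ and $r_3\geq5$. Hence $\tau\leq451/30$ and
$u\leq\tau/56<3/10$. The three corresponding terms of the sum in \eqref{e.e1} are
at least $\frac12$, $\frac23$, $\frac45$. For a term with
$j\not\equiv\pm1\pmod r$, the bound improves to $1$, $1$, $\frac65$ respectively.
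A fourth non-zero term would be at least $\frac12$. Either possibility gives
$u\geq\frac12+\frac23+\frac45+\frac13-2=\frac3{10}$, so neither occurs. Therefore
\[
\cR(A)=\{r_1,r_2,r_3\},\qquad u=1-\sum\frac1{r_i},\qquad\tau=25-\sum r_i-u,
\]
and $56u\leq\tau$ becomes
\[
\sum r_i+57\Bigl(1-\sum\frac1{r_i}\Bigr)\leq25.
\]
The left side increases with each $r_i$, and it exceeds $25$ at $(2,3,19)$,
$(2,5,9)$ and $(3,4,6)$. Also, $r_2$ and $r_3$ are odd if $r_1=2$. This leaves
$(2,3,r_3)$ with $r_3\leq17$, $(2,5,7)$ and $(3,4,5)$. In the first case
$\ell u\leq r_3-6\leq11$, and in the second $\ell u=11$. Both contradict
\eqref{e.e1}.

In the last case $u=13/60$, $q=13$ and $\tau=767/60$. Since $\tau-3/2<56u$, the
basket has no further point. So $c_2(X)c_1(X)=\tau$, $\gamma=59$ and
$b_X=169/59<121/41$.

\subsection{The case \texorpdfstring{$q\geq19$}{q at least 19}}\label{ss.19}

Put $r_X\coloneqq\lcm\cR_X$ and $N\coloneqq r_Xc_2(X)c_1(X)$. By
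Lemma~\ref{l.RR}, both $r_XA^3$ and $N/q=\gamma\cdot r_XA^3$ are positive
integers. So $N\geq19\cdot113=2147$ by \eqref{e.gamma}.

For coprime integers $m,n\geq2$ we have
\begin{equation}\label{e.w}
w(mn)-w(m)-w(n)=(m-1)(n-1)\Bigl(1-\frac1{mn}\Bigr)>\frac32=w(2).
\end{equation}
Write $r_X=s_1\cdots s_k$ as a product of powers of distinct primes. By
\eqref{e.24} and \eqref{e.w},
\[
N\leq N'\coloneqq s_1\cdots s_k\Bigl(24-\sum w(s_i)\Bigr),
\]
and $N\leq N'-\frac32r_X$ unless $\cR_X=\{s_1,\dots,s_k\}$.

If $k\leq3$, then, setting missing factors equal to $1$, we get
$N'\leq s_1s_2s_3(27-\sum s_i)\leq(27/4)^4<2147$. So $k\geq4$. The condition
$\sum w(s_i)<24$ then forces $k=4$ and $\sum s_i\leq25$, and it leaves the
following values.
\[
\begin{array}{|c|ccccccccc|}
\hline
r_X&210&330&390&420&462&546&630&660&840\\
\hline
N'&1717&1361&823&2489&955&29&1231&1237&1513\\
\hline
\end{array}
\]
Hence $r_X=420$. Since $2489-630<2147$, we have $N=2489=19\cdot131$. As $q\geq19$
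divides $N$ and $N/q=\gamma\cdot r_XA^3$ with $\gamma\geq113$, it follows that
$q=19$, $r_XA^3=1$ and $\gamma=131$. Thus $b_X=361/131<121/41$. This completes
the proof of Theorem~\ref{t.large}.\qed

\end{document}
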